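# A short proof of Igusa's bijection between ordered $m$-clusters and $m$-exceptional sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa proved that, for a finite-dimensional hereditary algebra, ordered tuples of compatible exceptional objects of the $m$-cluster category correspond bijectively to $m$-exceptional sequences, compatibly with deletion of the first term. We give a short, self-contained proof based on a single triangle. The proof does not need enough projectives, so it extends the theorem to all Ext-finite hereditary abelian categories.

## 1. The theorem

Let $\mathcal H=\operatorname{mod}\Lambda$, where $\Lambda$ is a finite-dimensional hereditary algebra over any field. More generally, $\mathcal H$ may be any essentially small abelian category, linear over a commutative artinian ring, in which $\operatorname{Ext}^2$ vanishes and all $\operatorname{Hom}$ and $\operatorname{Ext}^1$ modules have finite length. This covers hereditary artin algebras, tubes, and coherent sheaves on weighted projective lines.

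Put $\mathcal D=D^b(\mathcal H)$ and fix $m\ge0$. Objects are considered up to isomorphism. Write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}_{\mathcal D}(X,Y[i])$, and write
$$X\ge Y\quad\text{if}\quad \operatorname{Hom}^i(X,Y)=0\ \text{ for all } i>0 .$$
This relation is not transitive, and $X\ge Y\ge Z$ only abbreviates "$X\ge Y$ and $Y\ge Z$". Note that $X\ge Y$ implies $X\ge Y[j]$ for all $j\ge 0$.

We use two textbook facts.

* **(F1)** Every object of $\mathcal D$ is a finite direct sum of objects $M[d]$ with $M\in\mathcal H$ indecomposable, and the Krull–Schmidt theorem holds (see [L]). In particular, $\bigoplus_i\operatorname{Hom}^i(X,Y)$ has finite length.
* **(F2)** If $M\in\mathcal H$ is indecomposable and $\operatorname{Ext}^1(M,M)=0$, then $\operatorname{End}(M)$ is a division ring [HR]. The appendix recalls the proof.

An object $M[d]$ is *exceptional* if $\operatorname{End}(M)$ is a division ring and $\operatorname{Ext}^1(M,M)=0$. By (F1) and (F2), $X$ is exceptional if and only if it is indecomposable and $X\ge X$. Indecomposable objects $X,Y$ are *compatible* if $X\not\cong Y$ and $X\ge Y\ge X$.

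A full subcategory of $\mathcal D$ is *thick* if it is closed under shifts, cones and direct summands. An example is
$$X^\perp=\{Y\in\mathcal D:\operatorname{Hom}^i(X,Y)=0\text{ for all }i\in\mathbb Z\}.$$
For a thick subcategory $\mathcal S$, let $\mathcal E(\mathcal S)$ be the set of exceptional objects $M[d]\in\mathcal S$ such that
$$0\le d\le m,\qquad\text{and}\qquad \operatorname{Ext}^1(M,\mathcal S\cap\mathcal H)=0\ \text{ if } d=m .$$

* A *compatible $k$-tuple in $\mathcal S$* is an ordered tuple $(T_1,\dots,T_k)$ of pairwise compatible elements of $\mathcal E(\mathcal S)$.
* An *$m$-exceptional sequence in $\mathcal S$* is a tuple $(E_1,\dots,E_k)$ with $E_j\in\mathcal E(\mathcal S\cap E_{j+1}^\perp\cap\dots\cap E_k^\perp)$ for every $j$.

For $\mathcal H=\operatorname{mod}\Lambda$ and $\mathcal S=\mathcal D$, these are the notions of [I, §§1.2 and 2.1]. Indeed, $\mathcal E(\mathcal D)$ is the set of exceptional objects in the fundamental domain
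$$\operatorname{mod}\Lambda\ \cup\ \dots\ \cup\ (\operatorname{mod}\Lambda)[m-1]\ \cup\ (\operatorname{proj}\Lambda)[m]$$
of the $m$-cluster category, and compatibility is defined in [I] as it is here. For $E_j=M_j[d_j]$, our second definition says that $(M_1,\dots,M_k)$ is an exceptional sequence, that $0\le d_j\le m$, and that $d_j=m$ only if $M_j$ is projective in the perpendicular category $\mathcal H\cap(M_{j+1}\oplus\dots\oplus M_k)^\perp$.

**Theorem.** *For every $k\ge0$ there is a bijection*
$$\theta:\{\text{compatible $k$-tuples in }\mathcal D\}\longrightarrow\{\text{$m$-exceptional sequences of length $k$ in }\mathcal D\}.$$
*These bijections commute with deletion of the first term: if $\theta(T_1,\dots,T_k)=(E_1,\dots,E_k)$, then $\theta(T_2,\dots,T_k)=(E_2,\dots,E_k)$.*

For $\mathcal H=\operatorname{mod}\Lambda$ this is Igusa's main theorem [I, Theorem 2.1.1].

## 2. Earlier work and what is new

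**The case $m=1$.** For hereditary algebras this case is due to Igusa and Todorov [IT]. Buan and Marsh [BM] extended it to all finite-dimensional algebras using $\tau$-tilting theory, and Igusa and Sen [IS] treated tubes. Børve [Bø] and Nonis [N] explain the Buan–Marsh correspondence through silting reduction. Their arguments use subfactor categories, Bongartz completions and $\tau$-tilting reduction.

**General $m$.** To my knowledge, the only earlier proof is Igusa's [I, §§2.2–2.6]. It matches the objects compatible with an object $T$ with those of the perpendicular category of $T$, and then inducts.

* The matching is assembled from several partial bijections, which depend on the shift and on the four types of mutation of an exceptional pair.
* A minimal-counterexample argument handles the projectivity condition at shift $m$.
* Compatibility is checked in four cases, using mutations of exceptional triples and a sign computation with dimension vectors.
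* The induction uses the theorem that a perpendicular category is again a module category.

**This paper.** We keep Igusa's induction on the last term and replace all four of these ingredients. The matching becomes a single cone construction $X\mapsto\overline X$, whose inverse is given by the same triangle. The main point is that *exceptionality, compatibility, and the upper bound on the shift together with its projectivity condition are all expressed by the relation $\ge$*. One short lemma therefore transports all three, in both directions. What is new is this proof and, as far as I know, the extension of the theorem to every $\mathcal H$ as above.

The triangle is the usual mutation triangle [Bo], and the notation $\ge$ comes from [AI]. Lemmas 1 and 2 below are in substance the case of one exceptional object in the silting reduction of Aihara–Iyama [AI] and Iyama–Yang [IY]. Dai and Fu [DF] have applied that reduction to hereditary categories. We prove both lemmas directly, with no quotient categories or completions. Apart from (F1) and (F2), the proof uses only basic homological algebra.

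## 3. Proof of the theorem

### 3.1. One triangle

Fix an exceptional object $T$. Then $\Delta=\operatorname{End}(T)$ is a division ring, and $\operatorname{Hom}^i(T,T)=0$ for $i\ne0$.

Given $X\in\mathcal D$, choose a $\Delta$-basis of $\operatorname{Hom}(T[j],X)$ for every $j$. These finitely many maps are the components of a map $a:A_X\to X$, where $A_X$ is a direct sum of shifts of $T$. Complete it to a triangle
$$A_X\xrightarrow{\ a\ }X\longrightarrow\overline X\longrightarrow A_X[1].\tag{1}$$
By construction $\operatorname{Hom}^i(T,a)$ is bijective for all $i$, so $\overline X\in T^\perp$.

Conversely, suppose that a map from a finite sum of shifts of $T$ to $X$ has its cone in $T^\perp$. Then its components form bases as above. Changing the bases changes $a$ by an isomorphism of its source, so the cone is $\overline X$. It follows that $X\mapsto\overline X$ is well defined, commutes with direct sums and shifts, and fixes the objects of $T^\perp$. Also, by construction,
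$$T\ge X\iff A_X\text{ is a sum of objects }T[j]\text{ with }j\ge0.\tag{2}$$

**Lemma 1.** *If $X\ge T\ge Y$, then $X\ge Y$ if and only if $\overline X\ge\overline Y$.*

*Proof.* By (2), we have $X\ge A_Y$. Since $\overline Y\in T^\perp$, we have $\operatorname{Hom}^i(A_X,\overline Y)=0$ for all $i$. Hence the triangles (1) for $Y$ and for $X$ give
$$\operatorname{Hom}^i(X,Y)\cong\operatorname{Hom}^i(X,\overline Y)\cong\operatorname{Hom}^i(\overline X,\overline Y)\qquad\text{for all } i>0.\qquad\square$$

**Lemma 2.** *The map $X\mapsto\overline X$ is a bijection from the indecomposable objects compatible with $T$ to the indecomposable objects of $T^\perp$.*

*Proof.* Let $\mathcal Z$ consist of the objects $X$ that satisfy $X\ge T\ge X$ and do not have $T$ as a summand. Its indecomposable objects are those compatible with $T$. Both $\mathcal Z$ and $T^\perp$ are closed under sums and summands, and $X\mapsto \overline X$ respects sums. So it suffices to show that each $E\in T^\perp$ has exactly one preimage in $\mathcal Z$.

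By (2) and the uniqueness of (1), the objects $X$ with $T\ge X$ and $\overline X\cong E$ are exactly those that fit into a triangle
$$A\xrightarrow{\ a\ }X\longrightarrow E\xrightarrow{\ b\ }A[1]$$
in which $A[1]$ is a finite sum of objects $T[i]$ with $i>0$. Applying $\operatorname{Hom}(-,T)$ gives an exact sequence
$$\operatorname{Hom}(X,T)\xrightarrow{a^*}\operatorname{Hom}(A,T)\xrightarrow{b_1}\operatorname{Hom}^1(E,T)\to\operatorname{Hom}^1(X,T)\to\operatorname{Hom}^1(A,T)\xrightarrow{b_2}\operatorname{Hom}^2(E,T)\to\cdots$$
Here $b_i$ is, up to sign, the map $\operatorname{Hom}(A[1],T[i])\to\operatorname{Hom}(E,T[i])$ induced by $b$. By exactness, all the $b_i$ with $i>0$ are bijective if and only if $X\ge T$ and $a^*=0$.

The components $T\to X$ of $a$ span $\operatorname{Hom}(T,X)$, and the other summands of $A$ have no nonzero maps to $T$. So $a^*=0$ means that every composite $T\to X\to T$ vanishes. Since $\Delta$ is a division ring, this says that $T$ is not a summand of $X$.

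Thus $X\in\mathcal Z$ if and only if, for every $i>0$, the components $E\to T[i]$ of $b$ form a $\Delta$-basis of $\operatorname{Hom}(E,T[i])$. Choosing bases shows that such a map $b$ exists and is unique up to an isomorphism of its target. It determines $X\cong\operatorname{cone}(b)[-1]$. $\square$

### 3.2. The bounds on the shift

For a thick subcategory $\mathcal S$, let $\mathcal S^{\le0}$ consist of the objects of $\mathcal S$ with no cohomology in positive degrees. It is closed under extensions and under $[1]$. By (F1), its objects are the finite sums of objects $N[d]$ with $N\in\mathcal S\cap\mathcal H$ and $d\ge0$.

For an exceptional object $X=M[d]$, we have
$$X\in\mathcal E(\mathcal S)\iff X\in\mathcal S^{\le0}\ \text{ and }\ X\ge N[m]\text{ for all }N\in\mathcal S^{\le0}.\tag{3}$$
Indeed, the first condition says that $X\in\mathcal S$ and $d\ge0$. The second need only be tested on $N\in\mathcal S\cap\mathcal H$, where it says that $\operatorname{Hom}^r(M,N)=0$ for all $r>m-d$. This is automatic if $d<m$. It says $\operatorname{Ext}^1(M,N)=0$ if $d=m$. It fails for $N=M$ if $d>m$.

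**Lemma 3.** *Let $T\in\mathcal E(\mathcal S)$ and put $\mathcal U=\mathcal S\cap T^\perp$. Then $X\mapsto\overline X$ is a bijection*
$$\{X\in\mathcal E(\mathcal S): X\text{ is compatible with }T\}\longrightarrow\mathcal E(\mathcal U).$$
*Two objects in the domain are compatible if and only if their images are.*

*Proof.* By Lemma 1, the bijection of Lemma 2 preserves and reflects the relation $\ge$. It therefore preserves and reflects both exceptionality and compatibility. It remains to compare the two conditions in (3) for an indecomposable $X$ compatible with $T$ and for its image $\overline X$.

*First condition.* Since $T\in\mathcal S^{\le0}$, (2) gives $A_X\in\mathcal S^{\le0}$. So, by (1), $X\in\mathcal S^{\le0}$ if and only if $\overline X\in\mathcal U^{\le0}$.

*Second condition.* For $N\in\mathcal S^{\le0}$ we have $X\ge T\ge N[m]$, by (3) applied to $T$. Lemma 1 gives
$$X\ge N[m]\iff\overline X\ge\overline N[m].$$
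So it suffices to show that $N\mapsto\overline N$ maps $\mathcal S^{\le0}$ onto $\mathcal U^{\le0}$. Write $T=M[d]$ with $M\in\mathcal H$, and let $N\in\mathcal S^{\le0}$. Since $\mathcal H$ is hereditary, $\operatorname{Hom}(M[j],N)=0$ for $j\le-2$. Hence $A_N[1]\in\mathcal S^{\le0}$, and (1) gives $\overline N\in\mathcal U^{\le0}$. Finally, every object of $\mathcal U^{\le0}$ is its own image. $\square$

### 3.3. The induction

We construct bijections $\theta_{\mathcal S}$ from compatible $k$-tuples in $\mathcal S$ to $m$-exceptional sequences of length $k$ in $\mathcal S$. We do this for all thick $\mathcal S$ at once, by induction on $k$. For $k=0$ both sets consist of the empty tuple.

Let $k\ge1$. Fix the last term $T\in\mathcal E(\mathcal S)$ and put $\mathcal U=\mathcal S\cap T^\perp$. By Lemma 3, the compatible tuples $(T_1,\dots,T_{k-1},T)$ in $\mathcal S$ correspond bijectively to the compatible tuples $(\overline{T_1},\dots,\overline{T_{k-1}})$ in $\mathcal U$. By definition, $(E_1,\dots,E_{k-1},T)$ is $m$-exceptional in $\mathcal S$ if and only if $(E_1,\dots,E_{k-1})$ is $m$-exceptional in $\mathcal U$. Therefore
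$$\theta_{\mathcal S}(T_1,\dots,T_{k-1},T)=\bigl(\theta_{\mathcal U}(\overline{T_1},\dots,\overline{T_{k-1}}),\,T\bigr)\tag{4}$$
defines a bijection. It commutes with deletion of the first term: this is trivial for $k=1$, and for $k\ge2$ it follows from (4) and the same property of $\theta_{\mathcal U}$. Taking $\theta=\theta_{\mathcal D}$ proves the theorem. $\blacksquare$

## 4. The bijection is Igusa's

This section is not needed for the proof. Let $\mathcal H=\operatorname{mod}\Lambda$ and $T=M[d]$. Igusa's map $\sigma_T$ [I, §§2.3–2.5] sends an object $E=N[i]$ of $\mathcal E(T^\perp)$ to one of the following:

* $E$ itself;
* $L[i]$, for an exact sequence $0\to M^s\to L\to N\to0$ or $0\to L\to N\to M^s\to0$;
* $L[i-1]$, for an exact sequence $0\to N\to M^s\to L\to0$.

In each case there is a triangle $A\to\sigma_T(E)\to E\to A[1]$ with $A$ a sum of shifts of $T$. Hence $\overline{\sigma_T(E)}\cong E$, and $\sigma_T$ is the inverse of the bijection in Lemma 3. Igusa defines his bijection by the recursion (4), with $\sigma_T^{-1}$ in place of $X\mapsto\overline X$. So it coincides with $\theta$.

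## Appendix: proof of (F2)

We recall the argument of Happel and Ringel, to show that it applies in our generality. Let $M$ be indecomposable with $\operatorname{Ext}^1(M,M)=0$, so that $\operatorname{End}(M)$ is a local artinian ring. Let $f$ be a nonzero endomorphism with image $I$, and let $p:M\to I$ be the induced epimorphism.

Since $\operatorname{Ext}^2=0$, the extension $\xi:0\to I\to M\to M/I\to0$ is the pushout along $p$ of an extension $0\to M\xrightarrow{u}L\to M/I\to0$. The pushout square gives an exact sequence
$$0\to M\xrightarrow{(p,u)}I\oplus L\to M\to0,$$
which splits. As $\operatorname{End}(M)$ is local, $p$ or $u$ is a split monomorphism. In the first case $f$ is a monomorphism. In the second case $\xi$ splits, so $I=M$ and $f$ is an epimorphism. Either way $f$ is not nilpotent, so it is invertible. $\square$
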